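# Uniform estimation and inference for hierarchical composition models

Claude

*Autonomous unpublished manuscript*

**Abstract:** In a hierarchical composition model, a regression function of $d$ variables is built by repeatedly composing smooth functions of a few variables. Such functions can be estimated in $L^2$ at a rate that does not depend on $d$. We determine the minimax exponent for estimation at a point and in the supremum norm, for arbitrary smoothness indices $\beta\geq1$, arbitrary numbers of arguments, and every depth above an explicit threshold. If all building blocks are $\beta$-smooth functions of $t$ variables, $2\leq t\leq d$, the minimax risk is $n^{-1/(2+\kappa)+o(1)}$ with $\kappa=\beta^{-1}\max\{t+(d-t)/\beta,\,(d+t-1)/2\}$. For these losses, composition therefore weakens the curse of dimensionality but does not remove it.

The upper bound follows from an inequality that controls the difference of two compositions at a point by its averages over thin curved windows. We prove it by expanding all layers jointly around polynomial indices and eliminating the resulting components with difference operators that need not commute. We also obtain simultaneous confidence bands whose width has the optimal exponent.

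## 1 Introduction

The *hierarchical composition model* is the regression model
$$
Y=g_0(X)+\varepsilon,\qquad g_0=f(g_1,\ldots,g_t),\tag{1.1}
$$
where $X$ is $d$-dimensional, $f$ is a $\beta$-smooth function of $t$ variables, and each $g_i$ is a coordinate of $X$ or again a composition of this form. The pairs $(\beta,t)$ range over a finite set $\mathcal P$. The model is a standard benchmark in the statistical theory of deep learning. Up to logarithmic factors, $g_0$ can be estimated in $L^2$ at the rate $\max_{(\beta,t)\in\mathcal P}n^{-\beta/(2\beta+t)}$, whatever the dimension $d$. Results of this type are available for penalized least squares (Horowitz and Mammen, 2007), for model selection (Baraud and Birgé, 2014), and for neural networks (Bauer and Kohler, 2019; Schmidt-Hieber, 2020; Kohler and Langer, 2021; Nagler and Langer, 2026).

Confidence intervals and bands require pointwise or uniform error bounds, and here much less is known. Over Hölder classes, the uniform and $L^2$ rates differ by a logarithmic factor (Stone, 1982). For models with linear indices we refer to Goldenshluger and Lepski (2009) and Serdyukova (2026). The closest work is Juditsky, Lepski and Tsybakov (2009), who considered one univariate function of one arbitrary $d$-variate function. They proved a sup-norm lower bound for all smoothness indices and a matching upper bound when both indices are at most two. They also observed that the $L^2$ and sup-norm rates can differ polynomially. For model (1.1), Ding et al. (2026) derived uniform upper bounds for networks with smooth activation functions.

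To our knowledge, the optimal pointwise and uniform rates in model (1.1) have remained open. The main obstacle is that a good kernel must follow the level sets of the inner functions. These sets are unknown and curved, they can have any codimension, and they can degenerate. The selection rule of Juditsky, Lepski and Tsybakov (2009) requires the candidate kernels to commute, which fails for kernels adapted to different curved level sets.

**Main contributions.** Let $\gamma$ be the smallest smoothness index in $\mathcal P$, and suppose for the moment that $t\leq d$ for all pairs. We prove that, from an explicit depth on, the pointwise and uniform minimax risks are both $n^{-1/(2+\kappa)+o(1)}$, where
$$
\kappa=\max_{(\beta,t)\in\mathcal P}\ \frac1\beta\max\Big\{t+\frac{d-t}{\gamma},\ \frac{d+t-1}{2}\Big\}.\tag{1.2}
$$
The upper bound holds at every depth. If $\gamma>2$ and $d$ is large compared with the numbers of arguments, a depth of order $\log d$ suffices for the matching lower bound. Since $\kappa$ grows linearly in $d$, a uniform rate free of the dimension requires further restrictions on the model.

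A related idea appears in Tang and Dette (2024) for single-index models. They expand the composition around the true index and treat the perturbations of link and index as one object. Uniform statements then follow from a bound for point evaluation on the joint space, which costs only as much as a univariate smoother. Our argument for compositions of arbitrary depth is similar in outline, although we use none of their theorems. The linear index corresponds to a vector of local polynomial indices, and the evaluation bound to Theorem 2.4.

The main new step is a procedure that eliminates components with noncommuting kernels in a bounded number of operations. Its induction is modelled on the PET induction of ergodic theory (Bergelson, 1987; Leibman, 1998). It also uses the fact that commutators of maps close to the identity are closer still (Ghys, 1993). Our expansion uses the mixed differences of Smolyak (1963), and our estimator fits local averages in the spirit of Nemirovski (2000).

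**Organization.** Section 2 develops the joint expansion and the evaluation inequality. Section 3.1 gives the minimax exponent, Section 3.2 treats an unknown design density, and Section 3.3 considers confidence bands and relevant hypotheses. All proofs are in the supplement that follows the references.

## 2 Joint local properties

**Notations.** Let $d\geq2$, $\mathcal X=[-2,2]^d$ and $\mathcal I=[-1,1]^d$. We write $\|\cdot\|_{\mathcal I}$ for the supremum norm on $\mathcal I$, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the spectral norm of a matrix. The closed ball with centre $x$ and radius $r$ is $\mathbb B(x,r)$, and $\mathbb B=\mathbb B(0,1)$. Let $\lfloor\beta\rfloor$ be the largest integer strictly smaller than $\beta$. For $f:\mathbb R^t\to\mathbb R$ put
$$
\|f\|_{C^\beta}=\max_{|\alpha|\leq\lfloor\beta\rfloor}\|\partial^\alpha f\|_\infty+\max_{|\alpha|=\lfloor\beta\rfloor}\sup_{z\neq z'}\frac{|\partial^\alpha f(z)-\partial^\alpha f(z')|}{|z-z'|^{\beta-\lfloor\beta\rfloor}}.
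$$

### 2.1 Defining the parameter space and the exponent

**Assumption 1.** The set $\mathcal P\subset[1,\infty)\times\mathbb N$ is finite, and $t_*=\max\{t:(\beta,t)\in\mathcal P\}\geq2$.

Fix $L>0$ and let $\mathcal H_0$ consist of the $d$ coordinate functions. Following Kohler and Langer (2021), define for $l\geq1$
$$
\mathcal H_l=\big\{f(g_1,\ldots,g_t):\ (\beta,t)\in\mathcal P,\ \|f\|_{C^\beta}\leq L,\ g_1,\ldots,g_t\in\mathcal H_0\cup\dots\cup\mathcal H_{l-1}\big\}.
$$
Each $g\in\mathcal H_l$ is described by a tree whose *nodes* $v$ carry functions $f_v$ of type $(\beta_v,t_v)\in\mathcal P$. The leaves are coordinates and are not counted as nodes. There are at most $t_*^l$ nodes, so
$$
\sum_v\beta_v\leq b:=t_*^l\max\{\beta:(\beta,t)\in\mathcal P\}.
$$
The functions in $\mathcal H_l$ are uniformly bounded and uniformly Lipschitz.

Put $\gamma=\min\{\beta:(\beta,t)\in\mathcal P\}$ and $\bar t=t\wedge d$, and define
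$$
\kappa_{\rm r}=\max_{(\beta,t)\in\mathcal P}\frac1\beta\Big(\bar t+\frac{d-\bar t}{\gamma}\Big),\qquad
\kappa_{\rm c}=\max_{(\beta,t)\in\mathcal P}\frac1\beta\Big(\bar t-1+\frac{d-\bar t+1}{\gamma\wedge2}\Big),\qquad
\kappa=\kappa_{\rm r}\vee\kappa_{\rm c}.\tag{2.1}
$$
This is (1.2) with $\bar t$ in place of $t$. The exponent $\kappa_{\rm r}$ comes from regular points of the inner functions, and $\kappa_{\rm c}$ from critical points.

For the rest of this section we fix $N\in\mathbb N$, let $\delta\in(0,\delta_0]$, and put
$$
\eta=\delta^{1/N}.
$$
The positive constants $c,C,\delta_0$ depend only on $(d,l,\mathcal P,L,N)$ and may change from line to line. For a smooth function $H$ on a Euclidean space, $H=\mathcal O(a)$ means that $\|\partial^\alpha H\|_\infty\leq C_\alpha a$ for *every* multi-index $\alpha$, including $\alpha=0$, with constants of the same kind.

### 2.2 Joint expansion in polynomial indices

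Smoothing every node finely enough to have bias $\delta$ leads to windows that are too small. The first result splits $g$ into components in which the nodes share a common budget of roughness.

**Proposition 2.1.** *Let Assumption 1 hold and $g\in\mathcal H_l$. There are at most $C$ functions $U$, called components, such that $\|g-\sum U\|_\infty\leq C\delta$. Each component has a distinguished node $o$, a radius $R\leq1$ and bandwidths $\tau_v$ with the following properties.*

*(i) For all nodes $v$ we have $\delta\leq R^\gamma=\tau_o\leq\tau_v\leq R$, and*
$$
\tau_o^{\beta_o}\prod_{v\neq o}(\tau_v/R)^{\beta_v}\geq\delta\eta^b.\tag{2.2}
$$

*(ii) Number the arguments of all nodes by $i=1,\ldots,m$. Put $\sigma_i=\tau_v$ if $i$ is an argument of $v$, and let $\Gamma={\rm diag}(\sigma_1,\ldots,\sigma_m)$. For each $x_0\in\mathcal X$ there are a function $F=\mathcal O(1)$ and a polynomial map $Q_{x_0}:\mathbb R^d\to\mathbb R^m$, with degree and coefficients bounded by $C$, such that*
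$$
U(x)=F\big(\Gamma^{-1}Q_{x_0}(x),\,(x-x_0)/R\big),\qquad x\in\mathbb B(x_0,R).\tag{2.3}
$$

*(iii) If $\gamma>2$, the $m\times d$ Jacobian matrix $A(x_0)=\nabla Q_{x_0}(x_0)$ is $C$-Lipschitz in $x_0$.*

Next we straighten the indices. A *chart* is a map $\Phi={\rm id}+\mathcal O(\eta)$ of $\mathbb R^d$. A *shape* is a symmetric positive definite $d\times d$ matrix $\Lambda$ with $\|\Lambda\|\leq1$ and $\|\Lambda^{-1}\|\leq C/\delta$. An *atom* with chart $\Phi$ and shape $\Lambda$ is a function
$$
y\mapsto F\big(\Lambda^{-1}\Phi(y)\big),\qquad F=\mathcal O(1).
$$
In the coordinates given by its chart, an atom thus varies on the scale of the ellipsoid $\Lambda\mathbb B$.

**Proposition 2.2.** *For each component $U$ there is a function $\rho_U:\mathcal X\to[\delta,1]$ with*
$$
\rho_U(x')\leq2\rho_U(x)+C|x-x'|\tag{2.4}
$$
*and the following property. If $x\in\mathcal X$ and $0<r\leq\eta\rho_U(x)$, then $y\mapsto U(x+ry)$ agrees on $\mathbb B(0,2)$ with an atom whose shape satisfies*
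$$
\rho_U(x)^d\det\Lambda\geq c(\delta\eta^b)^\kappa.\tag{2.5}
$$

No rank condition is imposed on the indices. The volume bound (2.5) is where $\kappa$ enters the upper bound.

### 2.3 Elimination of noncommuting components

The *step* with chart $\Phi$, shape $\Lambda$ and parameter $z\in\mathbb B$ is the operator
$$
\mathcal D_zH=\sum_{i=0}^N(-1)^i\binom Ni H\circ\theta_{iz},\qquad
\theta_{iz}(y)=\Phi^{-1}\big(\Phi(y)+i\eta\Lambda z\big).\tag{2.6}
$$
It reduces an atom with the same chart and shape to size $C\eta^N=C\delta$. However, it turns every other atom into $N+1$ atoms with new charts. The next result shows that all atoms can nevertheless be removed.

**Proposition 2.3.** *Given $J$ atoms, one can choose the charts and shapes of successive steps such that, whatever their parameters, the composition of the steps maps each atom to a function bounded by $C\delta$. Each choice depends only on the atoms and the parameters of earlier steps, and each shape is the shape of one of the atoms. The number of steps is bounded in terms of $J$ and $N$ alone. The other constants may also depend on $J$.*

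### 2.4 Joint evaluation inequality

Let $\xi$ be uniformly distributed on $\mathbb B$, and put
$$
\kappa_N=\kappa+(3d+1+b\kappa)/N.
$$
Let $\mathcal T_\delta$ be the set of polynomial maps $T:\mathbb B\to\mathcal X$ of degree at most $N$ for which $T(\xi)$ has a Lebesgue density $K_T\leq\delta^{-\kappa_N}$. The densities $K_T$ are our kernels, and $\int K_Tg=\mathbb E\,g(T(\xi))$.

**Theorem 2.4.** *Let Assumption 1 hold. For all $\delta\leq\delta_0$, all $g,\tilde g\in\mathcal H_l$ and all $x_0$ with $\mathbb B(x_0,\eta)\subset\mathcal X$,*
$$
|g(x_0)-\tilde g(x_0)|\leq C\delta+C\sup\Big\{\Big|\int K_T(g-\tilde g)\Big|:\ T\in\mathcal T_\delta,\ T(\mathbb B)\subset\mathbb B(x_0,\eta)\Big\}.\tag{2.7}
$$

The two functions may have different trees and unrelated level sets. Since $\mathcal T_\delta$ is a finite-dimensional family, estimating all the averages in (2.7) simultaneously costs only a logarithmic factor.

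**Corollary 2.5.** *Under Assumption 1, $\|g-\tilde g\|_{\mathcal I}\leq C\|g-\tilde g\|_{L^2(\mathcal X)}^{2/(2+\kappa_N)}$ for all $g,\tilde g\in\mathcal H_l$.*

## 3 Statistical consequences

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent observations from model (1.1), with $g_0\in\mathcal H_l$.

**Assumption 2.** The error $\varepsilon$ is standard normal and independent of $X$. The covariate $X$ has a density $p$ on $\mathcal X$ with $c_p\leq p\leq1/c_p$ for a given $c_p>0$.

From now on, constants may also depend on $c_p$. As in Juditsky, Lepski and Tsybakov (2009), we measure the loss on the interior set $\mathcal I$ to exclude boundary effects.

### 3.1 Minimax optimality

Suppose first that $p$ is known. Fix $N$ and take
$$
\delta=\delta_n=(\log n/n)^{1/(2+\kappa_N)}.
$$
Let $\mathcal T_n\subset\mathcal T_\delta$ and $\mathcal G_n\subset\mathcal H_l$ be smallest $\delta$-nets for the supremum norms on $\mathbb B$ and $\mathcal X$, respectively. Both are finite. Define
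$$
\hat m_T=\frac1n\sum_{i=1}^n\frac{K_T(X_i)Y_i}{p(X_i)},\qquad
\hat g_n\in\mathop{\rm arg\,min}_{g\in\mathcal G_n}\ \max_{T\in\mathcal T_n}\Big|\hat m_T-\int K_Tg\Big|.\tag{3.1}
$$
For $x^*\in\mathcal I$, consider the minimax risks
$$
\mathfrak R_n=\inf_{\tilde g_n}\sup_{g_0\in\mathcal H_l}\mathbb E\|\tilde g_n-g_0\|_{\mathcal I},\qquad
\mathfrak R_n(x^*)=\inf_{\tilde g_n}\sup_{g_0\in\mathcal H_l}\mathbb E|\tilde g_n(x^*)-g_0(x^*)|.
$$
Finally, let $l_0=\lceil\log d/\log t_*\rceil+2$. This is two more than the smallest depth at which a composition can depend on all $d$ coordinates.

**Theorem 3.1.** *Let Assumptions 1 and 2 hold.*

*(i) For every $l\geq1$, every $N$ and all large $n$,*
$$
\sup_{g_0\in\mathcal H_l}\mathbb P\big(\|\hat g_n-g_0\|_{\mathcal I}>C\delta_n\big)\leq1/n.
$$

*(ii) Let $\kappa'=\kappa_{\rm c}$ if $l_0\leq l<l_0+d-1$, and $\kappa'=\kappa$ if $l\geq l_0+d-1$. For all large $n$,*
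$$
\mathfrak R_n\geq c(\log n/n)^{1/(2+\kappa')},\qquad \mathfrak R_n(x^*)\geq cn^{-1/(2+\kappa')}.
$$

*(iii) If $l\geq l_0+d-1$, or if $l\geq l_0$ and $\kappa_{\rm c}\geq\kappa_{\rm r}$, then*
$$
\lim_{n\to\infty}\frac{\log\mathfrak R_n}{\log n}=\lim_{n\to\infty}\frac{\log\mathfrak R_n(x^*)}{\log n}=-\frac1{2+\kappa}.
$$

The inequality $\kappa_{\rm c}\geq\kappa_{\rm r}$ holds whenever $\gamma>2$ and $d\geq t_*+\gamma/(\gamma-2)$.

**Example 3.1.** Let $\mathcal P=\{(\beta,t)\}$ with $\beta>2$, $d\geq t+\beta/(\beta-2)$ and $l\geq l_0$. The uniform exponent is then that of a $\beta$-smooth function of $(d+t-1)/2$ variables. For $\beta=3$, $t=2$, $d=16$ and $l\geq6$, the uniform rate is $n^{-6/29+o(1)}$. Up to logarithms, the $L^2$ rate is $n^{-3/8}$, and the rate without compositional structure is $n^{-3/22}$.

**Remark 3.1.** (a) Theorem 3.1 determines the exponent, but its upper and lower bounds differ by a factor $n^{o(1)}$.

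(b) If $l_0\leq l<l_0+d-1$ and $\kappa_{\rm r}>\kappa_{\rm c}$, the two bounds have different exponents. By (2.1), the gap $\kappa-\kappa_{\rm c}$ is at most $1/(2\gamma)$, whereas $\kappa_{\rm c}\geq d/(2\gamma)$.

(c) The estimator (3.1) serves to establish the rate. We do not claim that it can be computed efficiently, and the constants grow very quickly with $N$.

### 3.2 Unknown design density

Any positive degree of Hölder smoothness can replace knowledge of $p$.

**Proposition 3.2.** *Let Assumptions 1 and 2 hold, and suppose that $|p(x)-p(x')|\leq L|x-x'|^a$ on $\mathcal X$ for a given $a\in(0,1]$. For every $N$ there is an estimator $\check g_n$, not depending on $p$, such that $\mathbb P(\|\check g_n-g_0\|_{\mathcal I}>C\delta_n)\leq C/n$ uniformly in $g_0\in\mathcal H_l$ and $p$. Here $C$ also depends on $a$.*

### 3.3 Simultaneous confidence bands and relevant hypotheses

Let $w_n=\delta_n\log n$. For a given bounded function $g_*$ and a threshold $\Delta\geq0$, consider also the relevant hypothesis $H_0:\|g_0-g_*\|_{\mathcal I}\leq\Delta$, which Tang and Dette (2024) studied for link functions.

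**Corollary 3.3.** *Let Assumptions 1 and 2 hold.*

*(i) The band $\hat g_n\pm w_n$ covers $g_0$ on $\mathcal I$ with probability tending to one. The test that rejects $H_0$ when $\|\hat g_n-g_*\|_{\mathcal I}>\Delta+w_n$ has size tending to zero, and its power tends to one if $\|g_0-g_*\|_{\mathcal I}>\Delta+2w_n$. All three statements are uniform over $\mathcal H_l$.*

*(ii) Under the conditions of Theorem 3.1(iii), consider any confidence interval for $g_0(x^*)$ with coverage at least $1-\alpha>1/2$ throughout $\mathcal H_l$. For large $n$, its expected length at $g_0=0$ is at least $c_\alpha n^{-1/(2+\kappa)}$, where $c_\alpha>0$.*

## References

Baraud, Y. and Birgé, L. (2014). Estimating composite functions by model selection. *Ann. Inst. H. Poincaré Probab. Statist.*, 50:285–314.

Bauer, B. and Kohler, M. (2019). On deep learning as a remedy for the curse of dimensionality in nonparametric regression. *Ann. Statist.*, 47:2261–2285.

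Bergelson, V. (1987). Weakly mixing PET. *Ergodic Theory Dynam. Systems*, 7:337–349.

Ding, Y., Li, R., Liu, J. and Xue, L. (2026). Mitigating the curse of dimensionality in uniform convergence of deep neural networks via smooth activations. arXiv:2606.05599.

Ghys, É. (1993). Sur les groupes engendrés par des difféomorphismes proches de l'identité. *Bol. Soc. Brasil. Mat.*, 24:137–178.

Goldenshluger, A. and Lepski, O. (2009). Structural adaptation via $\mathbb L_p$-norm oracle inequalities. *Probab. Theory Related Fields*, 143:41–71.

Horowitz, J. L. and Mammen, E. (2007). Rate-optimal estimation for a general class of nonparametric regression models with unknown link functions. *Ann. Statist.*, 35:2589–2619.

Juditsky, A. B., Lepski, O. V. and Tsybakov, A. B. (2009). Nonparametric estimation of composite functions. *Ann. Statist.*, 37:1360–1404.

Kohler, M. and Langer, S. (2021). On the rate of convergence of fully connected deep neural network regression estimates. *Ann. Statist.*, 49:2231–2249.

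Leibman, A. (1998). Multiple recurrence theorem for measure preserving actions of a nilpotent group. *Geom. Funct. Anal.*, 8:853–931.

Low, M. G. (1997). On nonparametric confidence intervals. *Ann. Statist.*, 25:2547–2554.

Nagler, T. and Langer, S. (2026). Optimal neural network approximation of smooth compositional functions on sets with low intrinsic dimension. arXiv:2602.03539.

Nemirovski, A. (2000). Topics in non-parametric statistics. In *Lectures on Probability Theory and Statistics*, Lecture Notes in Math. 1738. Springer.

Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. *Ann. Statist.*, 48:1875–1897.

Serdyukova, N. (2026). Pointwise minimax lower bounds under a multi-index constraint: the price of an unknown orientation. arXiv:2610.19208.

Smolyak, S. A. (1963). Quadrature and interpolation formulas for tensor products of certain classes of functions. *Soviet Math. Dokl.*, 4:240–243.

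Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.*, 10:1040–1053.

Tang, J. and Dette, H. (2024). Simultaneous semiparametric inference for single-index models. arXiv:2407.01874.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

# Supplement

**Organization and notations.** Sections A and B prove the results of Sections 2 and 3. Section C contains two elementary lemmas on charts and on smoothing. In every construction, the number of operations is bounded independently of $\delta$ and of the constants hidden in $\mathcal O(\cdot)$. We may therefore enlarge these constants after each operation and choose $\delta_0$ at the end.

## A Proofs of the results in Section 2

### A.1 Proof of Proposition 2.1

*Step 1: mixed differences.* Let $f^\tau$ be the smoothed version of $f$ from Lemma C.2. For $\mathbf j=(j_v)$ with entries in $\{0,\ldots,N\}$, let $g_{\mathbf j}$ be the composition in which each $f_v$ is replaced by $f_v^{\eta^{j_v}}$. All nodes are Lipschitz, so $\|g-g_{(N,\ldots,N)}\|_\infty\leq C\delta$.

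Let $\Delta_v$ be the backward difference in $j_v$, with the convention that $g_{\mathbf j}=0$ if some entry is $-1$. Telescoping gives
$$
g_{(N,\ldots,N)}=\sum_{\mathbf j}\Big(\prod_v\Delta_v\Big)g_{\mathbf j}.\tag{A.1}
$$
For each $\mathbf j$, choose a node $o$ with the largest entry $j_o$, and put
$$
R=\eta^{j_o/\gamma},\qquad\tau_v=\min(\eta^{j_v},R).
$$
Then $\delta\leq R^\gamma=\tau_o\leq\tau_v\leq R$.

*Step 2: the size of a mixed difference.* Let $\mathbf j\neq0$ and $S=\{o\}\cup\{v:\tau_v<R\}$. For $v\in S$ we have $j_v\geq1$ and $\tau_v=\eta^{j_v}$. For these nodes put $a_v=(\tau_v/\eta)^{\beta_v}$ and
$$
f_v(z,s_v)=f_v^{\tau_v/\eta}(z)+\frac{s_v}{a_v}\big\{f_v^{\tau_v}(z)-f_v^{\tau_v/\eta}(z)\big\},\qquad0\leq s_v\leq a_v.
$$
Every derivative of order $k\geq1$ of this function of $(z,s_v)$ is bounded by $C_k\tau_o^{1-k}$. For derivatives in $z$ alone, this follows from (C.1) and $\beta_v\geq1$, because the function is a convex combination of two smoothed versions. For derivatives involving $s_v$, it follows from (C.2).

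The same bound holds for a node outside $S$, whether it is smoothed at level $j_v$ or $j_v-1$. The bound is also preserved under composition, since it says that $\tau_o^{-1}f(\tau_o\,\cdot)$ has bounded derivatives of all positive orders. Hence the mixed derivative of the composition with respect to $(s_v)_{v\in S}$ is at most $C\tau_o^{1-|S|}$.

Integrate this derivative over $\prod_{v\in S}[0,a_v]$, and bound the differences outside $S$ by the triangle inequality. This gives
$$
\Big\|\Big(\prod_v\Delta_v\Big)g_{\mathbf j}\Big\|_\infty
\leq C\eta^{-b}\tau_o^{\beta_o}\prod_{v\in S\setminus\{o\}}\frac{\tau_v^{\beta_v}}{R^\gamma}
\leq C\eta^{-b}\tau_o^{\beta_o}\prod_{v\neq o}(\tau_v/R)^{\beta_v},
$$
where we used $R^{\beta_v}\leq R^\gamma$.

The summands of (A.1) that violate (2.2) are therefore bounded by $C\delta$, and we discard them. The index $\mathbf j=0$ satisfies (2.2). We expand each remaining summand into functions $\pm g_{\mathbf j'}$ with $\mathbf j'\leq\mathbf j$. These are the components, and each inherits $(o,R,\tau_v)$ from $\mathbf j$. This proves (i).

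*Step 3: polynomial indices.* Fix a component and write $\tilde f_v$ for its nodes. Their smoothing bandwidths are at least $\tau_v$, so (C.1) gives
$$
\|\tilde f_v\|_{C^\gamma}\leq C,\qquad\|\partial^\alpha\tilde f_v\|_\infty\leq C_\alpha\tau_v^{\gamma-|\alpha|}\quad\text{for }|\alpha|\geq\gamma.\tag{A.2}
$$
Let $Z_v(x)\in\mathbb R^{t_v}$ be the vector of arguments of node $v$, and let $P_v$ be the Taylor polynomial of $\tilde f_v$ of degree $\lfloor\gamma\rfloor$ at $Z_v(x_0)$. For $x\in\mathbb B(x_0,R)$, the point $Z_v(x)$ lies in a ball of radius $CR$ around $Z_v(x_0)$. On the ball of twice this radius,
$$
|\partial^\alpha(\tilde f_v-P_v)|\leq C_\alpha R^\gamma\tau_v^{-|\alpha|}\qquad\text{for all }\alpha.
$$
Since $\tau_v\leq R$, this follows from Taylor's theorem when $|\alpha|<\gamma$ and from (A.2) otherwise. Multiplying by a smooth cutoff at scale $R$, we obtain $H_v=\mathcal O(1)$ such that
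$$
\tilde f_v(Z_v)=P_v(Z_v)+\tau_oH_v(Z_v/\tau_v)\qquad\text{on }\mathbb B(x_0,R).\tag{A.3}
$$

Let $Q_v(x)$ be the vector of arguments of $v$ when all nodes are replaced by their polynomials $P_v$. Let $Q_{x_0}$ stack the vectors $Q_v$. Its degree and coefficients are bounded.

Write $\zeta(x)=(\Gamma^{-1}Q_{x_0}(x),(x-x_0)/R)$. We claim that on $\mathbb B(x_0,R)$ the output of each node differs from its polynomial counterpart by $\tau_oF(\zeta)$, for some $F=\mathcal O(1)$. The corresponding statement for leaves is trivial. Suppose it holds for the arguments of $v$, so that $Z_v=Q_v+\tau_oF_v(\zeta)$. By (A.3),
$$
\frac{\tilde f_v(Z_v)-P_v(Q_v)}{\tau_o}
=\frac{P_v(Q_v+\tau_oF_v)-P_v(Q_v)}{\tau_o}+H_v\Big(\frac{Q_v}{\tau_v}+\frac{\tau_o}{\tau_v}F_v\Big).
$$
The first term is a polynomial in $(x-x_0)/R$ and $F_v(\zeta)$ with bounded coefficients. After a cutoff in the former variable, it is an $\mathcal O(1)$ function of $\zeta$. The second term is one as well, because $Q_v/\tau_v$ is a subvector of $\zeta$ and $\tau_o\leq\tau_v$. This proves the claim.

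The polynomial output of the root is also an $\mathcal O(1)$ function of $(x-x_0)/R$ after a cutoff. Thus (2.3) holds.

Finally, let $\gamma>2$. The chain rule gives $\nabla Q_v(x_0)=\nabla Z_v(x_0)$, and $Z_v$ has bounded second derivatives by (A.2). This proves (iii). ∎

### A.2 Proof of Proposition 2.2

*Step 1: the radius.* Let $\rho_U(x)$ be the largest $\rho\in(0,R]$ such that
$$
\rho^2\leq\rho|A(x)^{\mathsf T}w|+|\Gamma w|\qquad\text{for all unit vectors }w\in\mathbb R^m.\tag{A.4}
$$
The condition is closed in $\rho$, and it holds whenever $\rho^2\leq\tau_o$. Hence $\rho_U(x)\geq\tau_o\geq\delta$.

If $\gamma\leq2$, then $R^2\leq\tau_o$, so $\rho_U\equiv R$ and (2.4) holds. If $\gamma>2$, let $C_1$ be the Lipschitz constant of $A$, and suppose that $\rho'=\rho_U(x')\geq2C_1|x-x'|$. Then (A.4) at $x'$ implies
$$
\rho'^2/2\leq\rho'|A(x)^{\mathsf T}w|+|\Gamma w|.
$$
So $\rho'/2$ satisfies (A.4) at $x$, and (2.4) follows.

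*Step 2: the chart.* Fix $x$, and write $\rho=\rho_U(x)$, $A=A(x)$ and $M=[\rho A,\Gamma]\in\mathbb R^{m\times(d+m)}$. By (A.4), $|M^{\mathsf T}w|\geq\rho^2|w|/\sqrt2$. Hence $M$ has a right inverse of norm at most $\sqrt2\rho^{-2}$, that is,
$$
\rho^2I_m=\rho AM_1+\Gamma M_2,\qquad\|M_1\|,\|M_2\|\leq\sqrt2.
$$
On $\mathbb B(0,2)$ we have $Q_x(x+ry)=Q_x(x)+rAy+r^2E(y)$, where $E=\mathcal O(1)$ after a cutoff. Define
$$
\Phi(y)=y+(r/\rho)M_1E(y),\qquad\Lambda=(I_d+\rho^2A^{\mathsf T}\Gamma^{-2}A)^{-1/2}.
$$
Then $\Phi$ is a chart, $\Lambda$ is a shape, and $\|\rho\Gamma^{-1}A\Lambda\|\leq1$. Moreover, on $\mathbb B(0,2)$,
$$
\Gamma^{-1}Q_x(x+ry)=\Gamma^{-1}Q_x(x)+r\Gamma^{-1}A\Phi(y)+(r/\rho)^2M_2E(y).
$$
Substitute $y=\Phi^{-1}(\Lambda u)$. As functions of $u\in\mathbb R^d$, both the right-hand side and $ry/R$ have bounded derivatives of all positive orders. Since $2r\leq R$, (2.3) shows that $U(x+ry)$ agrees on $\mathbb B(0,2)$ with an atom with chart $\Phi$ and shape $\Lambda$.

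*Step 3: the volume.* Put $V=\rho^d\det\Lambda$. Sylvester's determinant identity and the expansion in principal minors give
$$
V=\frac{\rho^d\prod_i\sigma_i}{\det(MM^{\mathsf T})^{1/2}},\qquad
\det(MM^{\mathsf T})=\sum_{|I|\leq d}\rho^{2|I|}\det(A_IA_I^{\mathsf T})\prod_{i\notin I}\sigma_i^2.\tag{A.5}
$$
Here $A_I$ consists of the rows of $A$ indexed by $I\subset\{1,\ldots,m\}$. As $A$ is bounded,
$$
V\geq c\min_{|I|\leq d}\rho^{d-|I|}\prod_{i\in I}\sigma_i.\tag{A.6}
$$
We claim that
$$
V\geq c\,\ell^{\,d-|I|}\prod_{i\in I}\sigma_i\tag{A.7}
$$
for some $I$ and $\ell$ of one of the following two kinds:

- (a) $\ell=R$ and $|I|\leq d$;
- (b) $\ell=\sqrt{\sigma_j}$ for some $j\notin I$, and $|I|\leq d-2$.

If $\rho=R$, this is (A.6). Suppose $\rho<R$. By maximality and compactness, equality holds in (A.4) for some unit vector $w$. Choose $j$ with $|w_j|\geq m^{-1/2}$. Then $\sigma_j\leq\sqrt m\rho^2$, and the $j$th row of $M$ lies within distance $\sqrt m\rho^2$ of the span of the other rows. Applying the expansion in (A.5) to those other rows gives
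$$
V\geq c\,\sigma_j\rho^{-2}\min_{|I|\leq d,\ j\notin I}\rho^{d-|I|}\prod_{i\in I}\sigma_i.\tag{A.8}
$$
Let $I_0=\{i\neq j:\sigma_i<\rho\}$. If $|I_0|\leq d-2$, the minimum in (A.8) is attained at $I_0$, and $\rho\geq c\sqrt{\sigma_j}$ gives case (b). Otherwise at least $d$ indices satisfy $\sigma_i\leq\sqrt m\rho$. Use them to enlarge the minimizing set in (A.6) to size $d$. This gives case (a) and proves the claim.

*Step 4: the exponent.* Let $k_v$ be the number of arguments of node $v$ that belong to $I$, and put $\vartheta_v=\tau_v/R\leq1$. Since $k_v\leq\bar t_v$, definition (2.1) implies
$$
k_v\leq k_v+(d-k_v)/\gamma\leq\kappa\beta_v.\tag{A.9}
$$
In case (a), it follows from (A.9) and (2.2) that
$$
V\geq c\,\tau_o^{k_o+(d-k_o)/\gamma}\prod_{v\neq o}\vartheta_v^{k_v}
\geq c\Big(\tau_o^{\beta_o}\prod_{v\neq o}\vartheta_v^{\beta_v}\Big)^\kappa\geq c(\delta\eta^b)^\kappa.\tag{A.10}
$$
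The same bound covers case (b) if $\ell\geq R$.

It remains to treat case (b) with $\ell<R$. Let $j$ be an argument of the node $v'$. Then $k_{v'}\leq\bar t_{v'}-1$, so by (2.1),
$$
(d+k_{v'})/2\leq\kappa\beta_{v'}.\tag{A.11}
$$
If $v'=o$, use $\tau_v\geq\ell\vartheta_v$ for $v\neq o$ in (A.7) to obtain
$$
V\geq c\,\tau_o^{(d+k_o)/2}\prod_{v\neq o}\vartheta_v^{k_v}.
$$
If $v'\neq o$, use $\ell\geq R\sqrt{\vartheta_{v'}}$ to obtain
$$
V\geq c\,\tau_o^{k_o+(d-k_o)/\gamma}\,\vartheta_{v'}^{(d+k_{v'})/2}\prod_{v\neq o,v'}\vartheta_v^{k_v}.
$$
In both situations, (A.9) and (A.11) give the last two bounds of (A.10). ∎

### A.3 Proof of Proposition 2.3

We prove the following statement by downward induction on $q=N,\ldots,1$.

$(\mathrm E_q)$ *If the charts of all atoms are $\Phi_0+\mathcal O(\eta^q)$ for one chart $\Phi_0$, then the conclusion of the proposition holds with steps whose charts are also $\Phi_0+\mathcal O(\eta^q)$. The number of steps is at most $n_q(J)$, which depends only on $q$, $J$ and $N$.*

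The proposition is $(\mathrm E_1)$ with $\Phi_0={\rm id}$. Write the atoms as $F_j(\Lambda_j^{-1}\Phi_j)$, $j=1,\ldots,J$.

*The case $q=N$.* We have $F_j(\Lambda_j^{-1}\Phi_j)=\tilde F_j(\Lambda_j^{-1}\Phi_0)$, where
$$
\tilde F_j(u)=F_j\Big(u+\Lambda_j^{-1}(\Phi_j-\Phi_0)\big(\Phi_0^{-1}(\Lambda_ju)\big)\Big).
$$
Since $\|\Lambda_j^{-1}\|\leq C\eta^{-N}$ and $\|\Lambda_j\|\leq1$, it follows that $\tilde F_j=\mathcal O(1)$.

Perform $J$ steps with chart $\Phi_0$ and shapes $\Lambda_1,\ldots,\Lambda_J$. In the coordinates $\Phi_0$ these are ordinary difference operators, so they commute. The $j$th step takes an $N$th difference of $\tilde F_j$ with an increment of length at most $\eta$, and the result is bounded by $C\eta^N=C\delta$. Every other step increases the supremum norm by a factor of at most $2^N$. Thus $(\mathrm E_N)$ holds with $n_N(J)=J$.

*The effect of one step.* Apply a step with chart $\Phi$ and shape $\Lambda$ to an atom $F(\Lambda'^{-1}\Phi')$. Put $\theta=\theta_{iz}$ and $u=i\eta\Lambda z$. The map $\theta$ is a chart by Lemma C.1, and $\Phi\circ\theta=\Phi+u$. We have
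$$
F(\Lambda'^{-1}\Phi'\circ\theta)=F(\Lambda'^{-1}u+\Lambda'^{-1}\Phi''),\qquad\Phi''=\Phi'\circ\theta-u.
$$
A translate of $F$ satisfies the same bounds as $F$. The step therefore turns the atom into a sum of $N+1$ atoms of shape $\Lambda'$, which we call its descendants. Their charts satisfy
$$
\Phi''-\Phi'=(\Phi'-\Phi)\circ\theta-(\Phi'-\Phi).
$$
By Lemma C.1(ii),
$$
\Phi'-\Phi=\mathcal O(\eta^q)\quad\Longrightarrow\quad\Phi''-\Phi'=\mathcal O(\eta^{q+1}).\tag{A.12}
$$

*From $q+1$ to $q$.* We proceed in $J$ rounds and use only steps with charts $\Phi_0+\mathcal O(\eta^q)$. By (A.12), after any bounded number of such steps, all descendants of the $j$th atom have charts $\Phi_j+\mathcal O(\eta^{q+1})$.

In round $j$, apply $(\mathrm E_{q+1})$ with reference chart $\Phi_j$ to the current descendants of the $j$th atom. The steps of this round have charts
$$
\Phi_j+\mathcal O(\eta^{q+1})=\Phi_0+\mathcal O(\eta^q),
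$$
as required. After the round, the image of the $j$th atom is bounded by $C\delta$, and later steps change only the constant.

The number of steps in the first $j$ rounds is at most $k_j$, where
$$
k_0=0,\qquad k_j=k_{j-1}+n_{q+1}\big((N+1)^{k_{j-1}}\big).
$$
This proves $(\mathrm E_q)$ with $n_q(J)=k_J$. ∎

### A.4 Proof of Theorem 2.4

Put $G=g-\tilde g$. By symmetry we may assume $G(x_0)\geq0$. Let $\lambda$ be $\delta$ plus the supremum in (2.7). By Proposition 2.1, $G$ is within $C\delta$ of a signed sum of at most $C$ components.

For $k\geq1$, a *$k$-copy* of a function $H$ is a function
$$
y\mapsto\pm H\big(x+\eta^k\phi(y)\big),
$$
where $\phi$ is a chart and the *centre* $x$ satisfies $|x-x_0|\leq C\eta^2$. A step turns a $k$-copy into a sum of $2^N$ $k$-copies with the same centre.

*Step 1: choosing the parameter of a step.* Consider a step with chart $\Phi$ and a shape satisfying
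$$
\eta^{kd}\det\Lambda\geq c\eta^{2d}(\delta\eta^b)^\kappa.\tag{A.13}
$$
Let $W$ be a $k$-copy of $G$ and $1\leq i\leq N$. Then
$$
W(\theta_{iz}(0))=\pm G\big(x+\eta^k\Theta(i\eta\Lambda z)\big),\qquad\Theta=\phi\circ\Phi^{-1}(\Phi(0)+\cdot\,),
$$
and $\Theta$ is a chart. Let $\Theta_N$ be its Taylor polynomial of degree $N$ at the origin, and put $T(z)=x+\eta^k\Theta_N(i\eta\Lambda z)$. Since $G$ is Lipschitz, replacing $\Theta$ by $\Theta_N$ changes $W(\theta_{iz}(0))$ by at most $C\delta$.

The range of $T$ lies in $\mathbb B(x_0,C\eta^2)\subset\mathbb B(x_0,\eta)$. Also $\|\nabla\Theta_N-I_d\|\leq C\eta$ on $\mathbb B$. Hence $T$ is injective on $\mathbb B$, and by (A.13),
$$
|\det\nabla T|\geq\tfrac12\eta^{(k+1)d}\det\Lambda\geq c\eta^{3d+b\kappa}\delta^\kappa=c\eta^{-1}\delta^{\kappa_N}.
$$
For small $\delta$ this shows that $T\in\mathcal T_\delta$. Consequently $|\mathbb E\,W(\theta_{i\xi}(0))|\leq C\lambda$.

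Now let $W$ be a sum of at most $C$ $k$-copies of $G$. The term $i=0$ of (2.6) is $W$ itself, so $\mathbb E(\mathcal D_\xi W)(0)\geq W(0)-C\lambda$. There is thus a parameter $z\in\mathbb B$ with
$$
(\mathcal D_zW)(0)\geq W(0)-C\lambda.\tag{A.14}
$$

*Step 2: passing to the next scale.* Let $W$ be a $k$-copy of $H$ with centre $x$ and chart $\phi$. By Lemma C.1(iii), $W(\eta\,\cdot)$ agrees on $\mathbb B$ with a $(k+1)$-copy of $H$. Its centre is $x'=x+\eta^k\phi(0)$, and $|x'-x|\leq C\eta^{k+1}$.

*Step 3: induction over scales.* We construct functions $W_1,\ldots,W_{N+2}$ with three properties:

- (a) $W_k$ is a sum of at most $C$ $k$-copies of $G$.
- (b) $W_k(0)\geq G(x_0)-C\lambda$.
- (c) On $\mathbb B$, $W_k$ is within $C\delta$ of a sum of at most $C$ $k$-copies of components $U$, whose centres $x$ satisfy $\rho_U(x)\leq C\eta^{k-2}$.

The function $W_1=G(x_0+\eta\,\cdot)$ has these properties. Given $W_k$, call a copy in (c) *active* if $\rho_U(x)\geq\eta^{k-1}$. By Proposition 2.2 with $r=\eta^k$, and because compositions of charts are charts, each active copy agrees on $\mathbb B$ with an atom. Its shape satisfies (A.13), by (2.5) and (c).

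Apply Proposition 2.3 to these atoms. Apply the same steps to $W_k$, choosing each parameter so that (A.14) holds for the current function. Let $\mathcal D$ be the composition of the steps, or the identity if no copy is active. Then
$$
(\mathcal DW_k)(0)\geq W_k(0)-C\lambda.
$$

The operator $\mathcal D$ is a signed sum of at most $C$ compositions with charts, each of which maps $\mathbb B(0,1/2)$ into $\mathbb B$. On $\mathbb B(0,1/2)$, the function $\mathcal DW_k$ is therefore within $C\delta$ of the image under $\mathcal D$ of the inactive copies. This image is a sum of $k$-copies of components whose centres satisfy $\rho_U(x)<\eta^{k-1}$.

By Step 2, $(\mathcal DW_k)(\eta\,\cdot)$ agrees on $\mathbb B$ with a sum of $(k+1)$-copies of $G$, which we take as $W_{k+1}$. It satisfies (a) and (b). It also satisfies (c), because by (2.4) the new centres obey
$$
\rho_U(x')\leq2\eta^{k-1}+C\eta^{k+1}\leq C\eta^{k-1}.
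$$

For $k=N+1$ all copies are active, since $\rho_U\geq\delta=\eta^N$. Hence $|W_{N+2}(0)|\leq C\delta$, and (b) gives $G(x_0)\leq C\lambda$. ∎

### A.5 Proof of Corollary 2.5

We have $\int K_T^2\leq\delta^{-\kappa_N}$. Theorem 2.4 and the Cauchy–Schwarz inequality give
$$
\|g-\tilde g\|_{\mathcal I}\leq C\delta+C\delta^{-\kappa_N/2}\|g-\tilde g\|_{L^2(\mathcal X)}.
$$
Take $\delta=\|g-\tilde g\|_{L^2(\mathcal X)}^{2/(2+\kappa_N)}$ if this number lies in $(0,\delta_0]$. If it is zero or exceeds $\delta_0$, the claim follows from continuity or boundedness, respectively. ∎

## B Proofs of the results in Section 3

### B.1 A preparatory lemma and its proof

**Lemma B.1.** *Let $\kappa'$ be as in Theorem 3.1(ii). For $x^*\in\mathcal I$ and small $\delta$, there is $g\in\mathcal H_l$ with $g(x^*)\geq c\delta$ and $|g|\leq C\delta$ on $\mathcal X$. On $\mathcal X$ it vanishes outside a box centred at $x^*$, with volume at most $C\delta^{\kappa'}$ and diameter at most $C\delta^c$.*

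*Proof.* Say that a function *has depth $k$* if a positive multiple of it, with a factor independent of $\delta$ and $x^*$, agrees on $\mathcal X$ with an element of $\mathcal H_0\cup\dots\cup\mathcal H_k$. Let $(\beta,t)\in\mathcal P$, let $g_1,\ldots,g_t$ have depth $k$, and let the $C^\beta$ norm of $f$ on each bounded set be bounded uniformly in $\delta$ and $x^*$. Then $f(g_1,\ldots,g_t)$ has depth $k+1$. To see this, rescale the arguments of $f$ and multiply it by a smooth cutoff and a small constant. In particular, adding up to $d$ functions costs at most $l_0-2$ levels.

Fix $(\beta,t)\in\mathcal P$. A node may ignore some of its arguments, so we can assume $t=\bar t$. Put $h=\delta^{1/\beta}$ and $y=x-x^*$. Let $\chi:\mathbb R\to[0,1]$ be smooth and supported in $(-1,1)$, with $\chi(0)=1$. The function
$$
f(z)=h^\beta\prod_{i=1}^t\chi(z_i/h)
$$
has bounded $C^\beta$ norm.

*Critical points.* The map $u\mapsto|u|^{\gamma\wedge2}$ is locally in $C^\gamma$. Therefore
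$$
g(x)=f\Big(y_1,\ldots,y_{t-1},\sum_{i=t}^d|y_i|^{\gamma\wedge2}\Big)
$$
has depth $l_0$. It equals $\delta$ at $x^*$ and is bounded by $\delta$. It vanishes unless $|y_i|\leq h$ for $i<t$ and $|y_i|\leq h^{1/(\gamma\wedge2)}$ for $i\geq t$. Choosing the pair that attains $\kappa_{\rm c}$ gives the claim with this exponent.

*Regular points.* We perturb an inner function by bumps of height $h$, following the idea of Juditsky, Lepski and Tsybakov (2009). Our nodes have few arguments, so we use inclusion–exclusion to localize in all coordinates. Put $r=h^{1/\gamma}$, so that $h\chi(\cdot/r)$ has bounded $C^\gamma$ norm, and define
$$
g(x)=\sum_{S\subset\{t+1,\ldots,d\}}(-1)^{|S|}f\Big(y_1+h\sum_{i\in S}\chi(y_i/r),\ y_2,\ldots,y_t\Big).
$$
Each summand has depth $l_0$, so $g$ has depth $l_0+d-t\leq l_0+d-1$. At $x^*$ only $S=\emptyset$ contributes, so $g(x^*)=\delta$. Clearly $|g|\leq2^d\delta$.

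If $|y_i|\geq r$ for some $i>t$, the summands cancel in pairs. If $|y_i|\geq dh$ for some $i\leq t$, they all vanish. The support thus lies in a box of volume $Ch^{t+(d-t)/\gamma}$. Choosing the pair that attains $\kappa_{\rm r}$ completes the proof. ∎

### B.2 Proof of Theorem 3.1

(i) For $T\in\mathcal T_\delta$ and integers $k\geq2$,
$$
\mathbb E\big|K_T(X)Y/p(X)\big|^k\leq C^kk!\int K_T^k\leq C^kk!\,\delta^{-\kappa_N(k-1)}.
$$
For $0<u\leq1/\delta$, Bernstein's inequality gives
$$
\mathbb P\Big(\Big|\hat m_T-\int K_Tg_0\Big|>u\delta\Big)\leq2\exp(-cu^2n\delta^{2+\kappa_N})=2n^{-cu^2}.\tag{B.1}
$$
The set $\mathcal T_\delta$ is bounded in a normed space of fixed finite dimension, so $|\mathcal T_n|\leq n^C$. For a large constant $u$, the deviations in (B.1) are therefore at most $u\delta$ for all $T\in\mathcal T_n$, with probability at least $1-1/n$.

On this event the minimum in (3.1) is at most $(u+1)\delta$. Hence
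$$
\Big|\int K_T(\hat g_n-g_0)\Big|\leq(2u+1)\delta,\qquad T\in\mathcal T_n.
$$
The integral equals $\mathbb E_\xi(\hat g_n-g_0)(T(\xi))$, and $\hat g_n-g_0$ is $C$-Lipschitz. So the bound extends to all $T\in\mathcal T_\delta$ with a larger constant. Theorem 2.4 now gives (i).

(ii) We use Theorem 2.5 of Tsybakov (2009) in the following form. Suppose that $M+1\geq3$ parameters are pairwise at distance at least $2s$, and that the Kullback–Leibler divergence of each of their laws from the first is at most $(\log M)/10$. Then every estimator has error at least $s$, under one of these laws, with probability bounded below by a positive absolute constant.

Take $\delta=c_1(\log n/n)^{1/(2+\kappa')}$ with $c_1\leq1$. Lemma B.1 provides $M\geq n^c$ functions with disjoint supports and centres in $\mathcal I$, where $c$ does not depend on $c_1$. Together with the zero function, they are pairwise $c\delta$-separated in $\|\cdot\|_{\mathcal I}$. The divergence of each law from that of the zero function is
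$$
\frac n2\int g^2p\leq Cn\delta^{2+\kappa'}=Cc_1^{2+\kappa'}\log n.\tag{B.2}
$$
A small $c_1$ gives the bound for $\mathfrak R_n$.

For $\mathfrak R_n(x^*)$, compare zero with the single function of Lemma B.1, taking $\delta=c_1n^{-1/(2+\kappa')}$. By the inequality in (B.2) and Pinsker's inequality, the two laws have total variation distance at most $1/2$ for small $c_1$. Under one of them, any estimator errs by at least $g(x^*)/2$ with probability at least $1/4$.

(iii) Under the stated conditions $\kappa'=\kappa$. Since $\hat g_n$ and $g_0$ are bounded, parts (i) and (ii) give
$$
cn^{-1/(2+\kappa)}\leq\mathfrak R_n(x^*)\leq\mathfrak R_n\leq C\delta_n+C/n
$$
for each $N$ and all large $n$. Take logarithms, divide by $\log n$, and let first $n\to\infty$ and then $N\to\infty$. ∎

### B.3 Proof of Proposition 3.2

Put $k=\lceil4d/a\rceil$ and split the sample into $k+1$ parts of nearly equal size. From the first part, compute a histogram $\hat p$ with cells of side length of order $n^{-1/(4d)}$, truncated to $[c_p,1/c_p]$. By Hoeffding's inequality and a union bound, with probability at least $1-1/n$,
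$$
\sup_{\mathcal X}|p/\hat p-1|\leq Cn^{-a/(4d)}+Cn^{-1/4}\sqrt{\log n}\leq Cn^{-1/k}.
$$

Let $\mathcal I_j=[-2+j/k,\,2-j/k]^d$ and $g^{(0)}=0$. For $j=1,\ldots,k$, define $g^{(j)}$ by (3.1) with two changes. Use a smallest $\delta$-net of those $T\in\mathcal T_\delta$ whose range lies in $\mathcal I_{j-1}$, and replace $\hat m_T$ by
$$
\int K_Tg^{(j-1)}+\frac1{n_j}\sum_i\frac{K_T(X_i)\{Y_i-g^{(j-1)}(X_i)\}}{\hat p(X_i)}.
$$
The sum runs over a fresh part of the sample, of size $n_j$.

Write $e_j=\|g^{(j)}-g_0\|_{\mathcal I_j}$. Given the earlier parts, the mean of this statistic differs from $\int K_Tg_0$ by at most $Cn^{-1/k}e_{j-1}$. Its deviation from that mean obeys the bound (B.1). For large $n$ we have $\mathbb B(x_0,\eta)\subset\mathcal I_{j-1}$ for all $x_0\in\mathcal I_j$. The argument of Section B.2(i) therefore gives
$$
e_j\leq Cn^{-1/k}e_{j-1}+C\delta_n
$$
outside an event of probability at most $1/n$. Since $e_0\leq L$ and $\mathcal I_k=\mathcal I$, the estimator $\check g_n=g^{(k)}$ has the stated property. ∎

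### B.4 Proof of Corollary 3.3

Part (i) follows from Theorem 3.1(i) and the triangle inequality, since $C\delta_n\leq w_n$ for large $n$.

For (ii) we use the two-point argument of Low (1997). Take $g$ from Lemma B.1 with $\delta=c_1n^{-1/(2+\kappa)}$. For small $c_1$, the laws under $g$ and under zero have total variation distance at most $(1-2\alpha)/2$. Under $g_0=0$, the interval then contains both $0$ and $g(x^*)\geq c\delta$ with probability at least $(1-2\alpha)/2$. ∎

## C Auxiliary lemmas and their proofs

**Lemma C.1.** *For sufficiently small $\eta$ the following statements hold.*

*(i) Charts are diffeomorphisms of $\mathbb R^d$. Their inverses and compositions are charts, with new constants.*

*(ii) If $H=\mathcal O(a)$ and $\phi$ is a chart, then $H\circ\phi-H=\mathcal O(a\eta)$.*

*(iii) If $\phi$ is a chart, then $y\mapsto\eta^{-1}\{\phi(\eta y)-\phi(0)\}$ agrees on $\mathbb B$ with a chart.*

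*Proof.* Write $\phi={\rm id}+e$ with $e=\mathcal O(\eta)$ and $\|\nabla e\|\leq1/2$. By the contraction principle, $\phi$ is bijective. By the inverse function theorem, the derivatives of $\phi^{-1}$ of all positive orders are bounded. Part (i) now follows from the identities $\phi^{-1}-{\rm id}=-e\circ\phi^{-1}$ and $\phi\circ\psi-{\rm id}=e\circ\psi+(\psi-{\rm id})$.

For (ii), differentiate the identity
$$
H\circ\phi-H=\int_0^1\nabla H({\rm id}+se)\,e\,{\rm d}s.
$$
For (iii), the function $\eta^{-1}\{e(\eta y)-e(0)\}$ is bounded by $C\eta|y|$, and its derivatives of order $k\geq1$ are bounded by $C_k\eta^k$. Multiply it by a fixed smooth cutoff that equals one on $\mathbb B$. ∎

**Lemma C.2.** *Let $\|f\|_{C^\beta}\leq L$. Fix a smooth $\varphi$ supported in the unit ball, with integral one and vanishing moments of orders $1,\ldots,\lfloor\beta\rfloor$. For $\tau\leq1$ put $\varphi_\tau=\tau^{-t}\varphi(\cdot/\tau)$ and $f^\tau=f*\varphi_\tau$. Then*
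$$
\|f^\tau-f\|_\infty\leq C\tau^\beta,\qquad\|f^\tau\|_{C^\beta}\leq C,\qquad\|\partial^\alpha f^\tau\|_\infty\leq C_\alpha\max(1,\tau^{\beta-|\alpha|}),\tag{C.1}
$$
*and, for $\tau\leq\tau'\leq1$,*
$$
\|\partial^\alpha(f^\tau-f^{\tau'})\|_\infty\leq C_\alpha\tau'^{\,\beta}\tau^{-|\alpha|}.\tag{C.2}
$$

*Proof.* On a ball of radius $s$, the function $f$ is within $Cs^\beta$ of its Taylor polynomial of degree $\lfloor\beta\rfloor$ at the centre. Convolution with $\varphi_\tau$ reproduces such polynomials, which gives the first bound. The second bound, and the third for $|\alpha|<\beta$, follow by differentiating $f$ under the integral.

For $|\alpha|\geq\beta$, the kernel $\partial^\alpha\varphi_\tau$ annihilates these polynomials, is supported in a ball of radius $\tau$, and has $L^1$ norm $C_\alpha\tau^{-|\alpha|}$. This gives the third bound. For every $\alpha$, the kernel $\partial^\alpha(\varphi_\tau-\varphi_{\tau'})$ annihilates them as well, is supported in a ball of radius $\tau'$, and has $L^1$ norm at most $C_\alpha\tau^{-|\alpha|}$. This gives (C.2). ∎
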